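\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathrm{II}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{Entire minimal graphs over surfaces of finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Bernstein problem in $M\times\R$, where $M$ is a complete surface
of finite total curvature with $k$ ends of angles
$2\pi\beta_1,\dots,2\pi\beta_k$. When no $\beta_i$ is an integer, we find all
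the entire minimal graphs: they form a family with
$k+2\sum\lfloor\beta_i\rfloor$ real parameters. Nothing is assumed on the
growth of the graphs, and there is no sign condition or pointwise bound on the
curvature. The proof combines an asymptotic expansion at each end with flux
arguments.
\end{abstract}

\section*{Introduction}

Let $M$ be a complete Riemannian surface. The graph of a function
$u:M\to\R$ is minimal in $M\times\R$ when
\begin{equation*}\label{mse}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0.
\tag{MSE}
\end{equation*}
A solution defined on the whole of $M$ is called \emph{entire}. The Bernstein
problem consists in finding all the entire solutions.

On $\R^2$ they are affine, by S.~Bernstein's theorem. H.~Rosenberg \cite{Ro}
showed that their graphs are totally geodesic whenever the curvature $K$ of $M$
is non-negative. On the hyperbolic plane, in contrast, they form an infinite
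dimensional family \cite{NR,CR}. G.~Colombo, E.~S.~Gama, L.~Mari and M.~Rigoli
\cite{CGMR} ask for which complete manifolds Bernstein's theorem has an
analogue, and whether some rigidity survives when the sign condition on the
curvature is weakened. The results that we know in this direction restrict the
solution. For instance, Q.~Ding \cite{Di} proves that \emph{positive} solutions
are constant under volume doubling and a Poincar\'e inequality (see also
\cite{CHH}).

Here we consider the surfaces with $\int_M|K|<+\infty$, and arbitrary entire
solutions. Each end of such a surface has an angle $2\pi\beta\ge0$. When no
angle is a multiple of $2\pi$, we solve the Bernstein problem completely
(Theorem \ref{classification}). The solutions depend on as many parameters as
the harmonic functions of at most linear growth, which were studied on these
surfaces by P.~Li and L.-F.~Tam \cite{LT}. In the linear problem the growth has
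to be imposed, while here it is forced by the equation. For a metric on the
plane, we obtain that all entire solutions are constant if $\int_MK>0$, and
that non-constant ones exist if $\int_MK<0$. When some angle is a multiple of
$2\pi$ our description is only partial, and an example shows that the angles no
longer determine the answer.

The proof has two parts. First we use the conformal metric of S.~S.~Chern's
proof of Bernstein's theorem \cite{Ch}. On any entire graph, this metric has
the same curvature form and the same angles as $M$, and this bounds the order
of the solution at each end. Then we study the closed $1$-form which measures
the flux of the solution. We list its possible asymptotic behaviours modulo
$L^2$, and we prove that each of them is realized by exactly one solution, up
to a constant.

Section \ref{results} contains the definitions and the statements. In Section
\ref{prelim}, we collect some estimates on the ends and a uniqueness lemma. The
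bound on the order is proved in Section \ref{order} and the classification in
Section \ref{proofclass}. The example is given in Section \ref{integer}.

\section{The results}\label{results}

\subsection{Surfaces of finite total curvature}

Throughout the paper, $(M,g)$ is a smooth, connected, oriented, complete and
non-compact surface with $\int_M|K|\,\dd A<+\infty$. We fix $o\in M$ and denote
by $r$ the distance to $o$. We use the following classical result.

\begin{thm*}[A.~Huber, \cite{Hu1,Hu2}; see also \cite{Fi}]
The surface $M$ is conformally a compact Riemann surface with finitely many
points removed. Let $E=\{|z|\ge1\}$ be a conformal neighbourhood of an end,
write $g=e^{2\phi}|\dd z|^2$ on $E$ and let $\mu=K\dd A/2\pi$. Then
\begin{equation}\label{huber}
\phi(z)=b_0\log|z|+h(z)-\int_E\log\left|1-\frac zw\right|\dd\mu(w),
\end{equation}
where $b_0\in\R$ and $h$ is harmonic on $\{|z|>1\}$ and bounded at infinity.
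\end{thm*}

We fix such neighbourhoods $E_1,\dots,E_k$, pairwise disjoint. The
\emph{angle} $2\pi\beta$ of an end $E$ is defined by
\begin{equation}\label{angle}
2\pi\beta=\int_\gamma k_g\,\dd s-\int_{E_\gamma}K\,\dd A.
\end{equation}
Here $\gamma\subset E$ is a smooth Jordan curve going counterclockwise around
the origin, $k_g$ is its geodesic curvature and $E_\gamma$ is the part of $E$
outside $\gamma$. By the Gauss--Bonnet formula, $\beta$ does not depend on
$\gamma$ and
$$
2\pi\sum_{i=1}^k\beta_i=2\pi\chi(M)-\int_MK\,\dd A.
$$
Completeness implies $\beta_i\ge0$.

Let $I$ be a non-empty proper subset of $\{1,\dots,k\}$. Consider the smooth
open sets with compact boundary which contain a neighbourhood of each end in
$I$ and avoid a neighbourhood of each other end. We denote by $\ell_I$ the
infimum of the lengths of their boundaries, and we put
$$
\cF=\Big\{f\in\R^k\ \Big|\ \sum_{i=1}^kf_i=0\ \text{ and }\
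\Big|\sum_{i\in I}f_i\Big|<\ell_I\ \text{ for every such }I\Big\}.
$$
When all the angles are positive, we shall see that every $\ell_I$ is positive.
Then $\cF$ is a relatively open convex set of dimension $k-1$.

\subsection{The statements}

For a function $u$, we write
$$
W=\sqrt{1+|\dd u|_g^2},\qquad \omega_u=\frac{*\dd u}{W}.
$$
We have $|\omega_u|_g<1$, and \eqref{mse} says that $\omega_u$ is closed. The
\emph{period} of a closed form at an end is its integral along a curve $\gamma$
as above. The period of $\omega_u$ is the flux of $u$ through the end.

The first result holds for all values of the angles.

\begin{thm}\label{structure}
Let $u$ be an entire solution of \eqref{mse} and $\Sigma$ its graph.
\begin{enumerate}
\item The second fundamental form of $\Sigma$ satisfies
$$
\int_\Sigma|\II|^2\,\dd A_\Sigma=-2\int_M\Big(1-\frac1W\Big)K\,\dd A.
$$
\item $\Sigma$ is conformally a compact Riemann surface minus $k$ points. In a
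conformal coordinate $\zeta$, $|\zeta|\ge1$, on the $i$-th end of $\Sigma$, we
have
$$
u=\mathrm{Re}\,P_i(\zeta)+a_i\log|\zeta|+O(1),
$$
where $P_i$ is a polynomial of degree at most $\beta_i$.
\end{enumerate}
\end{thm}

For $K\ge0$, the first item gives back the theorems of Bernstein and Rosenberg.
We call the degree of $P_i$ the \emph{order} of $u$ at the $i$-th end; it is
$0$ if $P_i$ is constant.

Now assume that $\beta_i>0$, and let $m_i$ be the largest integer strictly less
than $\beta_i$. For $c=(c_1,\dots,c_{m_i})\in\C^{m_i}$ and $f\in\R$, we build
in Subsection \ref{models} a closed $1$-form $\eta_i(c,f)$ on $E_i$ with period
$f$. This \emph{model form} is obtained from
$*\dd\,\mathrm{Re}\sum c_jz^j$ by finitely many explicit corrections.

\begin{thm}\label{classification}
Assume that all the angles of $M$ are positive. For every
$$
(t,c^1,\dots,c^k,f)\in\R\times\C^{m_1}\times\dots\times\C^{m_k}\times\cF,
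$$
there is exactly one entire solution $u$ of \eqref{mse} such that
\begin{equation}\label{data}
u(o)=t\qquad\text{and}\qquad \omega_u-\eta_i(c^i,f_i)\in L^2(E_i)\quad
\text{for } i=1,\dots,k.
\end{equation}
The map from the parameters to $u\in C^\infty_{loc}(M)$ is injective and
continuous. Its image contains every entire solution whose order at each end
$E_i$ is less than $\beta_i$.

In particular, if no $\beta_i$ is an integer, this family with
$k+2\sum\lfloor\beta_i\rfloor$ real parameters is the set of all entire
solutions. In this case, every entire solution is
$O(r^{m_i/\beta_i+\epsilon})$ on $E_i$, for every $\epsilon>0$.
\end{thm}

\begin{cor}\label{oneend}
Assume that $M$ has one end. If $\int_MK\,\dd A>2\pi(\chi(M)-1)$, every entire
solution is constant. If $\int_MK\,\dd A<2\pi(\chi(M)-1)$, there are
non-constant entire solutions.
\end{cor}

\begin{proof}
In the first case $\beta_1<1$, so a solution $u$ has order $0$. The function
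$u$ is harmonic on $\Sigma$ and there is only one end, so $a_1=0$ by Stokes'
formula. Thus $u$ extends harmonically to a compact Riemann surface, and it is
constant. In the second case $m_1\ge1$, and we apply Theorem
\ref{classification}.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{The conformal factor}

Let $E=\{|z|\ge1\}$ be an end of angle $2\pi\beta$. On $E$, norms, discs
$D(p,t)$ and integrals are Euclidean unless another metric or measure is
written. Thus $|\xi|_g=e^{-\phi}|\xi|$ for a $1$-form $\xi$. The operator $*$
and the $L^2$ norm of $1$-forms are the same for the two metrics.

Since $K$ is only integrable, our estimates hold in the mean. Let
$\cA_R=\{R\le|z|\le2R\}$. We say that a function or a $1$-form $F$ on $E$
belongs to $\cO(s)$ if
$$
\sup_{R\ge1}\ R^{-s-\epsilon}\Big(\frac1{R^2}\int_{\cA_R}|F|^q\Big)^{1/q}
<+\infty\qquad\text{for all } \epsilon>0,\ 1\le q<+\infty.
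$$
These norms define the topology of $\cO(s)$. By H\"older's inequality, the
product is continuous from $\cO(s)\times\cO(s')$ to $\cO(s+s')$. We have
$\cO(s)\subset L^2(E)$ for $s<-1$.

A function of $R$ \emph{decays rapidly} if it is $O(R^{-n})$ for every $n$. A
set $Z\subset E$ is \emph{negligible} if the measure of $Z\cap\cA_R$ decays
rapidly. We shall often use two facts about an element $F$ of $\cO(s)$. For
$s'>s$, the set $\{|F|>|z|^{s'}\}$ is negligible, by Chebyshev's inequality.
If $Z$ is negligible, then $F\mathbf 1_Z\in\cO(s')$ for every $s'\in\R$.

\begin{lem}\label{factor}
The conformal factor has the following properties.
\begin{enumerate}
\item $e^{\phi}\in\cO(\beta-1)$ and $e^{-\phi}\in\cO(1-\beta)$.
\item $\int_{\cA_R}|\dd\phi|^{3/2}\le CR^{1/2}$.
\item For every $\epsilon>0$, there is a negligible set $Z_\epsilon$ such that
the following holds when $|p|$ is large. Let $0<t\le|p|/4$, and assume that
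$p\notin Z_\epsilon$ or that $t\ge|p|/32$. Then every rectifiable path from $p$
to $\partial D(p,t)$ contains a subset of $\overline{D(p,t)}$, of Euclidean
length at least $t/2$, on which $e^\phi\ge|p|^{\beta-1-\epsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|p|=R$ be large and $z\in \overline{D(p,R/4)}$. The kernel $\log|1-z/w|$
equals $\log^+(R/|w|)+O(1)$ for $w\notin D(p,R/2)$, and
$\log(|z-w|/R)+O(1)$ for $w\in D(p,R/2)$. By dominated convergence,
$\int\log^+(R/|w|)\,\dd\mu=(\mu(E)+o(1))\log R$. So, with $b_1=b_0-\mu(E)$,
formula \eqref{huber} gives
\begin{equation}\label{local}
|\phi(z)-b_1\log R|\le o(\log R)+
\int_{D(p,R/2)}\log\frac R{|z-w|}\,\dd|\mu|(w).
\end{equation}
Let $\Psi(p)$ be the value of the last integral at $z=p$, and let
$\epsilon_R=R^{-1}+|\mu|(\{|w|\ge R/2\})$. By Jensen's inequality and the local
integrability of $1/|p-w|$, the mean of $e^{\Psi/\epsilon_R}$ over $\cA_R$ is
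bounded. Since $\epsilon_R\to0$, we get $e^\Psi\in\cO(0)$, and hence
$e^{\pm\phi}\in\cO(\pm b_1)$. Moreover, the mean of $\phi$ over $\cA_R$ is
$(b_1+o(1))\log R$.

Let $\bar\phi(R)$ be the mean of $\phi$ on $\{|z|=R\}$. The total geodesic
curvature of this circle is $2\pi(1+R\bar\phi'(R))$, so \eqref{angle} gives
$R\bar\phi'(R)\to\beta-1$. Thus $b_1=\beta-1$, and item 1 is proved.

By \eqref{huber}, $|\dd\phi(z)|\le C/|z|+\int|z-w|^{-1}\dd|\mu|(w)$ for
$|z|\ge2$. Item 2 follows from Minkowski's inequality.

For item 3, let $z(s)$ be the first point of the path at distance $s$ from $p$.
We have $|z(s)-w|\ge\big|s-|w-p|\big|$, so
$$
\frac1t\int_0^t\log\frac R{|z(s)-w|}\,\dd s\le
\log\frac R{\max(t,|w-p|)}+C.
$$
Hence the integral in \eqref{local}, evaluated at $z(s)$, has mean at most
$\Psi(p)+C$ over $s\in(0,t)$. If $t\ge R/32$, this mean is at most $C$. For at
least half of the values of $s$, the integral is at most twice its mean. It is
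then enough to take $Z_\epsilon=\{\Psi>\frac\epsilon4\log|z|\}$.
\end{proof}

Taking $t=|p|/4$ in item 3, we get for large $|p|$:
\begin{equation}\label{length}
\text{a path from $p$ which leaves $D(p,|p|/4)$ has $g$-length at least
$\tfrac18|p|^{\beta-\epsilon}$.}
\end{equation}

\subsection{Truncation of closed forms}

When $\beta>0$, we denote by $m$ the largest integer strictly less than
$\beta$, and we put $\delta=\beta-m>0$. A form $\alpha\in\cO(m-1)$ satisfies
$|\alpha|_g\in\cO(-\delta)$. So it is small in the mean, but it may be
unbounded. The next lemma repairs this. It adapts the Lipschitz truncation by
maximal functions (see \cite{AF}) to the metric $g$.

\begin{lem}\label{truncation}
Assume $\beta>0$. Let $\alpha=\alpha_1+\alpha_2$ be a $1$-form on $E$, closed
in the sense of distributions, such that $\alpha_1\in\cO(m-1)$ and
$\int_{\cA_R}|\alpha_2|$ decays rapidly. Then, on some $\{|z|>R_0\}$, there is
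a closed form $\tilde\alpha$ which has the same period as $\alpha$, equals
$\alpha$ outside a negligible set, and satisfies
$$
|\tilde\alpha|\le\lambda:=\min\big(|z|^{\beta-1-\delta/2},\tfrac12e^\phi\big).
$$
\end{lem}

\begin{proof}
Let $\psi$ be a primitive of $\alpha$ on the universal cover of $\{|z|>1\}$. We
say that a point $p$ with $|p|>2$ is \emph{good} if $p\notin Z_{\delta/4}$ and
if the mean of $|\alpha|$ on $D(p,t)$ is at most $|p|^{\beta-1-3\delta/4}$ for
every $t\le|p|/2$. Since $\beta-1-3\delta/4>m-1$, the other points form a
negligible set. Indeed, we can apply the $L^q$ maximal inequality to $\alpha_1$
and the weak $L^1$ maximal inequality to $\alpha_2$.

The Poincar\'e inequality on dyadic discs shows that the means of $\psi$
converge at every good point, and we take the limit as the value of $\psi$. It
also gives
\begin{equation}\label{hajlasz}
|\psi(p)-\psi(p')|\le C|p|^{\beta-1-3\delta/4}|p-p'|
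\end{equation}
when $p$ and $p'$ are good and lie in the same lift of
$\overline{D(p,|p|/8)}$.

We claim that, if $R_0$ is large, the increment of $\psi$ along a rectifiable
path of $\{|z|>R_0\}$ joining two good points $p$ and $p'$ is at most its
length for the metric $\lambda|\dd z|$. Let $x_0=p$, and let $x_{j+1}$ be the
first point of the path after $x_j$ at distance $|x_j|/32$ from $x_j$. This
defines finitely many points $x_0,\dots,x_n$.

If $n=0$, item 3 of Lemma \ref{factor} with $t=|p-p'|$ shows that the
$\lambda$-length is at least $C^{-1}|p|^{\beta-1-\delta/2}|p-p'|$. We conclude
by \eqref{hajlasz}. If $n\ge1$, we choose good points
$y_j\in D(x_j,|x_j|/32)$ with $y_0=p$ and $y_n=p'$. By \eqref{hajlasz} applied
to $y_j$ and $y_{j+1}$, the increment of $\psi$ is at most
$C\sum_{j<n}|x_j|^{\beta-3\delta/4}$. By Lemma \ref{factor}, the
$\lambda$-length is at least $C^{-1}\sum_{j<n}|x_j|^{\beta-\delta/2}$. The
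claim follows.

Let $d_\lambda$ be the distance defined by $\lambda|\dd z|$ on the universal
cover of $\{|z|>R_0\}$, and let
$$
\tilde\psi(x)=\inf\{\psi(p)+d_\lambda(x,p)\ |\ p\text{ good}\}.
$$
By the claim, $\tilde\psi=\psi$ at the good points. Moreover $\tilde\psi$ is
$1$-Lipschitz for $d_\lambda$, and a deck transformation adds the same constant
to $\tilde\psi$ as to $\psi$. We take $\tilde\alpha=\dd\tilde\psi$; it equals
$\alpha$ at almost every good point.
\end{proof}

The proof shows that $R_0$ and the bounds on the negligible set are uniform
when $\alpha$ stays in a bounded subset of $\cO(m-1)$.

\subsection{A uniqueness lemma}

The following lemma is a form of the flux comparison used by J.-F.~Hwang
\cite{Hw} and by P.~Collin and R.~Krust \cite{CK} on unbounded plane domains.

\begin{lem}\label{unique}
Let $u$ and $v$ be entire solutions with $\omega_u-\omega_v\in L^2(M)$. Then
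$u-v$ is constant.
\end{lem}

\begin{proof}
Let $\chi_n$ equal $1$ outside the ends and $\min(1,(2-\frac1n\log|z|)^+)$ on
each end. Then $\chi_n$ increases to $1$ and $\|\dd\chi_n\|_{L^2}\to0$. We
apply Stokes' formula to $\chi_n\arctan(u-v)\,(\omega_u-\omega_v)$ and obtain
$$
\int_M\chi_n\frac{(\dd u-\dd v)\wedge(\omega_u-\omega_v)}{1+(u-v)^2}
\le\frac\pi2\|\dd\chi_n\|_{L^2}\|\omega_u-\omega_v\|_{L^2}\longrightarrow0.
$$
Since $\xi\mapsto\sqrt{1+|\xi|_g^2}$ is strictly convex, the numerator is
non-negative and vanishes only where $\dd u=\dd v$.
\end{proof}

\section{The order of an entire solution}\label{order}

In this section, $u$ is an entire solution. We identify its graph $\Sigma$ with
$(M,g+\dd u^2)$; the function $u$ is harmonic on it.

\subsection{Chern's metric}

We define $\vartheta\in[0,\pi/2)$ by $|\dd u|_g=\tan\vartheta$, and we put
$$
\hat g=\Big(\frac{1+\cos\vartheta}2\Big)^2(g+\dd u^2),\qquad
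\sigma=|\dd u|_{\hat g}=2\tan\frac\vartheta2.
$$
The metric $\hat g$ is smooth and conformal to the metric of $\Sigma$. We have
\begin{equation}\label{compare}
g\le4\hat g,\qquad W\dd A\le4\,\dd\hat A,\qquad |\omega_u|_g\le\sigma<2.
\end{equation}
In particular, $\hat g$ is complete. For $M=\R^2$, it is the flat metric of
\cite{Ch}. The first assertion of the next lemma is the Bochner formula of
R.~Schoen and S.-T.~Yau \cite{SY} for the harmonic map $\Sigma\to M$. We give a
proof which also yields the angles.

\begin{lem}\label{chern}
We have $\hat K\,\dd\hat A=K\,\dd A$, and each end has the same angle for $g$
and for $\hat g$.
\end{lem}

\begin{proof}
We may assume that $u$ is not constant. Since it is harmonic on $\Sigma$, its
critical points are isolated. Away from them, let $\theta^1=\dd u/|\dd u|_g$
and $\theta^2=*\theta^1$. The connection form $\varpi$ of this coframe is
determined by
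$$
\dd\theta^1=\varpi\wedge\theta^2,\qquad\dd\theta^2=-\varpi\wedge\theta^1,
$$
and $\dd\varpi=-K\dd A$. The forms $\dd u=\tan\vartheta\,\theta^1$ and
$\omega_u=\sin\vartheta\,\theta^2$ are closed, so
$$
\dd\vartheta\wedge\theta^1=-\sin\vartheta\cos\vartheta\,\dd\theta^1,\qquad
\dd\vartheta\wedge\theta^2=-\tan\vartheta\,\dd\theta^2.
$$
Let $b=(1+\cos\vartheta)/2$ and $a=b/\cos\vartheta$. Then
$(a\theta^1,b\theta^2)$ is orthonormal for $\hat g$. With primes denoting
derivatives in $\vartheta$, we have
\begin{align*}
\dd(a\theta^1)&=(a-a'\sin\vartheta\cos\vartheta)\,\dd\theta^1
=b\,\dd\theta^1=\varpi\wedge b\theta^2,\\
\dd(b\theta^2)&=(b-b'\tan\vartheta)\,\dd\theta^2
=a\,\dd\theta^2=-\varpi\wedge a\theta^1.
\end{align*}
So the two coframes have the same connection form. Hence
$\hat K\dd\hat A=K\dd A$ away from the critical points, and everywhere by
continuity.

In \eqref{angle}, we choose a curve $\gamma$ which avoids the critical points.
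We have $\int_\gamma k_g\dd s=\int_\gamma(\dd\tau+\varpi)$, where $\tau$ is the
argument of $\theta^1(\gamma')+i\theta^2(\gamma')$. For $\hat g$, the same
formula holds with the argument of $a\theta^1(\gamma')+ib\theta^2(\gamma')$.
These two loops are homotopic in $\C\setminus\{0\}$, because $a$ and $b$ are
positive. So the angles are equal.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}

By Lemma \ref{chern}, $\hat g$ has finite total curvature, and Huber's theorem
gives the conformal type of $\Sigma$. On an end of angle $2\pi\beta$, we write
$\hat g=e^{2\hat\phi}|\dd\zeta|^2$ with $|\zeta|\ge1$. The function
$\partial u/\partial\zeta$ is holomorphic, and $\sigma<2$ means that
$|\partial u/\partial\zeta|<e^{\hat\phi}$. By Lemma \ref{factor} applied to
$\hat g$, we have $e^{\hat\phi}\in\cO(\beta-1)$ in the coordinate $\zeta$. So
the Laurent series of $\partial u/\partial\zeta$ has no term of degree greater
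than $\beta-1$. This proves item 2.

The Gauss equation reads $K_\Sigma=K/W^2-|\II|^2/2$. With
$b=(1+1/W)/2$ as above, we have
$\hat K\dd\hat A=(K_\Sigma-\Delta_\Sigma\log b)\,\dd A_\Sigma$. Since
$\dd A_\Sigma=W\dd A$, Lemma \ref{chern} gives
$$
\frac12|\II|^2\dd A_\Sigma+\Big(1-\frac1W\Big)K\dd A
=-(\Delta_\Sigma\log b)\,\dd A_\Sigma.
$$
Let $\chi$ be a smooth non-increasing function, equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,+\infty)$. We multiply the identity by the function $\chi_n$
equal to $\chi(\frac1n\log|\zeta|)$ on each end and to $1$ elsewhere, and we
integrate. The function $\log b$ is bounded and
$\int_\Sigma|\Delta_\Sigma\chi_n|\,\dd A_\Sigma=O(1/n)$. So the integral of the
right-hand side tends to $0$, and item 1 follows. \qed

\subsection{Estimates in the coordinate $z$}

The coordinate $\zeta$ depends on $u$. To compare different solutions, we have
to come back to $z$. We consider an end $E$ with $\beta>0$.

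\begin{lem}\label{coordinates}
For every $\epsilon\in(0,1)$, we have $|\zeta|\ge|z|^{1-\epsilon}$ near
infinity.
\end{lem}

\begin{proof}
Let $\epsilon'>0$ be small and $\rho$ be large. Since
$e^{\hat\phi}\in\cO(\beta-1)$ and $g\le4\hat g$, some circle
$\gamma=\{|\zeta|=\rho'\}$ with $\rho\le\rho'\le2\rho$ has $g$-length at most
$\rho^{\beta+\epsilon'}$. This curve lies far out in $E$ and goes around the
origin of the $z$-plane. By \eqref{length}, we have
$|z|^{\beta-\epsilon'}\le8\rho^{\beta+\epsilon'}$ on $\gamma$. So the connected
set $\{|z|^{1-\epsilon}\ge\rho\}$ does not meet $\gamma$, and it is contained
in $\{|\zeta|>\rho'\}$.
\end{proof}

\begin{prop}\label{estimate}
Assume that $u$ has order at most $m$ at $E$, and let
$B=E\cap\{|\dd u|_g>1\}$. Then $B$ is negligible,
$\mathbf 1_{E\setminus B}\,\dd u\in\cO(m-1)$, and $\int_{B\cap\cA_R}|\dd u|$
decays rapidly. Moreover, $u=O(r^{m/\beta+\epsilon})$ on $E$ for every
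$\epsilon>0$.
\end{prop}

\begin{proof}
In the coordinate $\zeta$, we have
$\sigma=2e^{-\hat\phi}|\partial u/\partial\zeta|\in\cO(-\delta)$ and
$1+u^2\le C|\zeta|^{2\beta}$. Let $q>4\beta/\delta+1$. We sum over the dyadic
annuli of the $\zeta$-plane, and we use \eqref{compare} and Lemma
\ref{coordinates}. For the annuli $\cA_R$ of the $z$-plane and every
$\epsilon>0$, this gives
\begin{equation}\label{moments}
\int_{\cA_R}\sigma^q\,\dd A\le CR^{2\beta-q\delta+\epsilon},\qquad
\int_{\cA_R}(1+u^2)\sigma^q\,W\dd A\le CR^{4\beta-q\delta+\epsilon}.
\end{equation}
By the first inequality and Lemma \ref{factor},
$$
\int_{\cA_R}\sigma^q\le\Big(\int_{\cA_R}\sigma^{2q}\,\dd A\Big)^{1/2}
\Big(\int_{\cA_R}e^{-2\phi}\Big)^{1/2}\le CR^{2-q\delta+\epsilon}.
$$
So $\sigma\in\cO(-\delta)$ in the coordinate $z$ too. On $B$ we have
$\sigma\ge2\tan(\pi/8)$, thus $B$ is negligible. Outside $B$ we have
$|\dd u|\le\sqrt2\,e^\phi\sigma$, thus
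$\mathbf 1_{E\setminus B}\,\dd u\in\cO(m-1)$.

Since $q$ is arbitrary, the second inequality of \eqref{moments} shows that
$$
\int_{B\cap\cA_R}(1+u^2)\,e^\phi|\dd u|\le\int_{B\cap\cA_R}(1+u^2)\,W\dd A
$$
decays rapidly. For $R\ge 2$, let $\chi$ be a cut-off function equal to $1$ on
$\cA_R$ and supported in $\{R/2\le|z|\le4R\}$, with $|\dd\chi|\le C/R$. We
apply Stokes' formula to $\chi e^{-2\phi}\arctan(u)\,\omega_u$. As
$|\omega_u|\le e^\phi$, we get
$$
\frac1{\sqrt2}\int_{B\cap\cA_R}\frac{e^{-\phi}|\dd u|}{1+u^2}
\le\int_E\frac{\chi\,|\dd u|_g^2}{W(1+u^2)}
\le\frac\pi2\int_Ee^{-\phi}\big(|\dd\chi|+2\chi|\dd\phi|\big).
$$
By items 1 and 2 of Lemma \ref{factor}, the last term is bounded by a power of
$R$. The Cauchy--Schwarz inequality then implies that
$\int_{B\cap\cA_R}|\dd u|$ decays rapidly.

Finally, $\int_{\cA_R}|\dd u|\le CR^{m+1+\epsilon}$. So there are circles
$C_l\subset\cA_{2^l}$ centred at the origin, and radial segments from $C_l$ to
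$C_{l+1}$, on which $u$ oscillates by at most $C2^{l(m+\epsilon)}$. By
summation and the maximum principle, $u=O(|z|^{m+\epsilon})$. We conclude with
\eqref{length}, which gives $r\ge|z|^{\beta-\epsilon}/8$ near infinity.
\end{proof}

\section{The classification}\label{proofclass}

This section is devoted to Theorem \ref{classification}, so all the angles are
positive. In the first two subsections, we work on one end $E$ and omit the
index $i$.

\subsection{The model forms}\label{models}

Let $\cV(s)$ be the space of the functions $v$ on $E$, modulo constants, with
$\dd v\in\cO(s-1)$. Equations are understood in the sense of distributions on
$\{|z|>1\}$.

\begin{lem}\label{linear}
For $s\ge-1$, there is a continuous linear map $G_s$ from the $1$-forms of
$\cO(s-1)$ to $\cV(s)$ such that $*(\dd G_sF-F)$ is closed for every $F$.
\end{lem}

\begin{proof}
For $l\ge0$, let $F_l=F\mathbf 1_{\cA_{2^l}}$ and let $v_l$ be the Newtonian
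potential of the divergence of $F_l$. It is harmonic outside $\cA_{2^l}$. Let
$J=\max(\lfloor s\rfloor,0)$, and let $w_l$ be $v_l$ minus its Taylor
polynomial of degree $J$ at $0$. This polynomial is harmonic.

We fix $1<q<+\infty$ and denote by $b_l$ the $L^q$ mean of $|F|$ on
$\cA_{2^l}$. The $L^q$ mean of $|\dd w_l|$ on $\cA_{2^n}$ is at most
$$
\begin{cases}
Cb_l\,2^{(n-l)J}&\text{if } l\ge n-1,\\
Cb_l\,2^{(n-l)(J-1)}&\text{if } l\le n-2\text{ and }J\ge1,\\
Cb_l\,2^{-2(n-l)}&\text{if } l\le n-2\text{ and }J=0.
\end{cases}
$$
For $|l-n|\le1$ this is the Calder\'on--Zygmund inequality. Otherwise it
follows from the pointwise bounds on the kernel and from Taylor's formula.

Now $b_l\le C2^{l(s-1+\epsilon)}$. For small $\epsilon>0$, the exponent
$s-1+\epsilon$ is less than $J$. It is greater than $J-1$ if $J\ge1$, and
greater than $-2$ if $J=0$. So the sum over $l$ of the above bounds is at most
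$C2^{n(s-1+\epsilon)}$, and we can take $G_sF=\sum_lw_l$.
\end{proof}

For a $1$-form $\xi$, we put
$$
N(\xi)=\xi-\frac{\xi}{\sqrt{1+e^{-2\phi}|\xi|^2}},
$$
so that $\omega_U=*(\dd U-N(\dd U))$. The first two derivatives of $N$ with
respect to $\xi$ are bounded by $Ce^{-2\phi}|\xi|^2$ and $Ce^{-2\phi}|\xi|$
respectively. For $\xi\in\cO(m-1)$, we have
$e^{-2\phi}|\xi|^2\in\cO(-2\delta)$. We fix $\kappa\in(0,2\delta]$ such that
$1/\kappa$ is an integer. Then, for $s\le m$,
\begin{equation}\label{gain}
U\in\cV(m),\ v\in\cV(s)\quad\Longrightarrow\quad
N(\dd U+\dd v)-N(\dd U)\in\cO(s-\kappa-1),
\end{equation}
and this difference depends continuously on $(U,v)$.

An \emph{approximate solution} is a function $U\in\cV(m)$, given together with
an \emph{error} $e\in\cO(-1-\kappa)$, such that $\omega_U-*e$ is closed.

\begin{lem}\label{correction}
Let $(U,e)$ be an approximate solution and let $h\in\cV(j)$ be harmonic, with
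$j\in\{0,\dots,m\}$. There is an approximate solution $(U',e')$, depending
continuously on $(U,e,h)$, such that $U'-U-h\in\cV(j-\kappa)$. If $j=0$, we
have $\omega_{U'}-*e'=\omega_U-*e+*\dd h$.
\end{lem}

\begin{proof}
Let $L=j/\kappa+1$, $U_0=U$ and $U_1=U+h$. We define
$$
F_l=N(\dd U_l)-N(\dd U_{l-1})\quad(1\le l\le L),\qquad
U_{l+1}=U_l+G_{j-l\kappa}F_l\quad(1\le l<L).
$$
By induction and \eqref{gain}, we have $U_l-U_{l-1}\in\cV(j-(l-1)\kappa)$ and
$F_l\in\cO(j-l\kappa-1)$, and the form $*(\dd U_l-N(\dd U_{l-1})-e)$ is closed.
We take $U'=U_L$ and $e'=e-F_L$.
\end{proof}

We can now define the models. Let $c=(c_1,\dots,c_m)\in\C^m$ and $c_0\in\R$. We
put $h_j=\mathrm{Re}(c_jz^j)$ for $j\ge1$, and $h_0=c_0\log|z|$. We start from
$(U^{m+1},e^{m+1})=(0,0)$. For $j=m,\dots,0$, Lemma \ref{correction} applied to
$(U^{j+1},e^{j+1})$ and $h_j$ gives $(U^j,e^j)$. Thus $U^j$ depends only on
$c_j,\dots,c_m$, and
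\begin{equation}\label{triangular}
U^j-U^{j+1}-h_j\in\cV(j-\kappa).
\end{equation}
The period of the closed form $\omega_{U^0}-*e^0$ is $2\pi c_0$ plus a
continuous function of $c$. Given $f\in\R$, we choose $c_0$ so that this period
is $f$, and we put
$$
\eta(c,f)=\omega_{U^0}-*e^0.
$$
This form belongs to $\cO(m-1)$ and depends continuously on $(c,f)$.

\subsection{Asymptotic behaviour of a solution}

\begin{prop}\label{asymptotic}
If $(c,f)\ne(c',f')$, then $\eta(c,f)-\eta(c',f')\notin L^2(E)$. If $u$ is an
entire solution of order at most $m$ at $E$, there is $(c,f)$ such that
$\omega_u-\eta(c,f)\in L^2(E)$, and $f$ is the period of $\omega_u$.
\end{prop}

\begin{proof}
Let $j\ge0$ be the largest index with $c_j\ne c'_j$. By \eqref{triangular} and
\eqref{gain},
$$
\eta(c,f)-\eta(c',f')-*\dd(h_j-h'_j)\in\cO(j-1-\kappa).
$$
The norm of $\dd(h_j-h_j')$ is a positive multiple of $|z|^{j-1}$. So the $L^2$
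norm of $\eta(c,f)-\eta(c',f')$ on $\cA_R$ does not tend to $0$. This proves
the first assertion.

By Proposition \ref{estimate}, Lemma \ref{truncation} applies to $\dd u$. It
gives an exact form, and we extend a primitive of this form to a locally
Lipschitz function $\tilde u$ on $E$. We have $\dd\tilde u=\dd u$ outside a
negligible set, and $|\dd\tilde u|\le C|z|^\beta$. Since $B$ is negligible,
$\tilde u\in\cV(m)$. The form $\omega_{\tilde u}-\omega_u$ is bounded by
$2e^\phi$ and vanishes outside a negligible set, so it belongs to every
$\cO(s)$. As $\omega_u$ is closed, $\tilde u$ is an approximate solution. We
denote its error by $\tilde e$.

Let $(U,e)$ be an approximate solution with $\tilde u-U\in\cV(s)$, where
$s\in[0,m]$ is a multiple of $\kappa$. By \eqref{gain}, the form
$$
F=N(\dd\tilde u)-N(\dd U)+\tilde e-e
$$
belongs to $\cO(s-\kappa-1)$. The function $\tilde u-U-G_{s-\kappa}F$ is
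harmonic and belongs to $\cV(s)$. Modulo $\cV(-1)$, it is therefore a linear
combination of $\log|z|$ and of the real and imaginary parts of $z^j$,
$1\le j\le s$. So there are two cases:
\begin{itemize}
\item if $s$ is not an integer, then $\tilde u-U\in\cV(s-\kappa)$;
\item if $s=j$ is an integer, then $\tilde u-U-h_j\in\cV(j-\kappa)$ for a
suitable choice of $c_j$.
\end{itemize}

We have $\tilde u-U^{m+1}\in\cV(m)$. Assume that $c_{j+1},\dots,c_m$ are chosen
so that $\tilde u-U^{j+1}\in\cV(j)$. The second case and \eqref{triangular}
give $c_j$ such that $\tilde u-U^j\in\cV(j-\kappa)$. If $j\ge1$, repeated use
of the first case gives $\tilde u-U^j\in\cV(j-1)$, and we continue.

At the end, $\tilde u-U^0\in\cV(-\kappa)$. Thus
$\omega_u-(\omega_{U^0}-*e^0)$ belongs to $\cO(-1-\kappa)\subset L^2(E)$.
Finally, a closed form of $L^2(E)$ has period $0$, by the Cauchy--Schwarz
inequality on the circles $\{|z|=R\}$.
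\end{proof}

\subsection{The flux condition}

We fix $c^i\in\C^{m_i}$ and $f\in\R^k$ with $\sum f_i=0$, and we write
$\eta_i=\eta_i(c^i,f_i)$. There is a smooth closed form $\alpha_0$ on $M$ with
periods $f_i$. Lemma \ref{truncation} applied to $\eta_i$ gives a form
$\alpha_0+\dd\psi_i$ near infinity in $E_i$, where $\psi_i$ is locally
Lipschitz. We multiply $\psi_i$ by a cut-off function equal to $1$ near
infinity. In this way, we obtain a closed form $\alpha=\alpha_0+\dd\psi$ on
$M$, with $\psi$ locally Lipschitz, such that
\begin{itemize}
\item $\alpha$ has periods $f_i$ and $|\alpha|_g\le1/2$ outside a compact set;
\item $\alpha=\eta_i$ outside a negligible subset of $E_i$.
\end{itemize}
Such a form can be integrated along curves, and Stokes' formula gives
\begin{equation}\label{cut}
\Big|\sum_{i\in I}f_i\Big|\le\ell_I\,\sup_M|\alpha|_g.
\end{equation}
Since $f$ is arbitrary, this shows that $\ell_I>0$.

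The inequalities which define $\cF$ play the role of the conditions of
H.~Jenkins and J.~Serrin \cite{JS}. The second item below is an instance of the
continuous max-flow min-cut principle (see \cite{St}).

\begin{lem}\label{flux}
\begin{enumerate}
\item If the $f_i$ are the periods of $\omega_u$ for an entire solution $u$,
then $f\in\cF$.
\item If $f\in\cF$, there are $\theta<1$ and a closed measurable form $\alpha'$
on $M$ such that $|\alpha'|_g\le\theta$, and $\alpha'=\alpha$ outside a compact
set.
\end{enumerate}
\end{lem}

\begin{proof}
For small $t>0$, the form $(1-t)\omega_u+t\alpha$ has periods $f_i$ and the
supremum of its norm is less than $1$. Inequality \eqref{cut} for this form
gives item 1.

For item 2, let $\theta$ be the maximum of $3/4$ and of the numbers
$|\sum_If_i|/\ell_I$. Let $\Omega_0\subset\Omega$ be two compact domains,
obtained by cutting all the ends along circles $\{|z|=\mathrm{const}\}$. We
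choose $\Omega_0$ so that $|\alpha|_g\le1/2$ near
$\overline{M\setminus\Omega_0}$, and we denote by $L_0$ the length of
$\partial\Omega_0$. We choose $\Omega$ so that the distance from $\Omega_0$ to
$\partial\Omega$ is greater than $2L_0$. In this proof, lengths and distances
are those of $g$.

Let $v\in C^\infty(\Omega)$. For almost every $t$, the level set
$\Gamma=\{v=t\}$ is a smooth curve, transverse to $\partial\Omega_0$ and
$\partial\Omega$. We orient it as the boundary of $\{v>t\}$ and denote its
length by $L$. We claim that $|\int_\Gamma\alpha|\le\theta L$.

Stokes' formula on $\{v>t\}\cap\Omega_0$ gives
$|\int_{\Gamma\cap\Omega_0}\alpha|\le L_0/2$. So
$|\int_\Gamma\alpha|\le(L_0+L)/2$, which proves the claim when $L\ge2L_0$.

If $L<2L_0$, then $\Gamma$ avoids a level set of the distance to $\Omega_0$
lying strictly between $\partial\Omega_0$ and $\partial\Omega$. So each annulus
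$E_i\cap\Omega\setminus\Omega_0$ contains a smooth Jordan curve $\gamma_i$
which goes around the end and does not meet $\Gamma$. Let $\Omega'$ be the
compact domain bounded by these curves, and let $I$ be the set of the indices
such that $v>t$ on $\gamma_i$. By Stokes' formula,
$|\int_{\Gamma\cap\Omega'}\alpha|=|\sum_If_i|$. This vanishes if $I$ is empty
or is the whole of $\{1,\dots,k\}$. Otherwise, $\Gamma\cap\Omega'$ has length
at least $\ell_I$. Since $|\alpha|_g\le1/2$ outside $\Omega'$, the claim is
proved.

By the coarea formula, we get
$$
\Big|\int_\Omega\dd v\wedge\alpha\Big|\le\theta\int_\Omega|\dd v|_g\,\dd A
\qquad\text{for every } v\in C^\infty(\Omega).
$$
The Hahn--Banach theorem then gives a form $\alpha'$ on $\Omega$ with
$|\alpha'|_g\le\theta$ and $\int_\Omega\dd v\wedge(\alpha'-\alpha)=0$ for all
such $v$. We extend $\alpha'$ by $\alpha$ outside $\Omega$; the resulting form
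is closed on $M$.
\end{proof}

\subsection{End of the proof of Theorem \ref{classification}}

We keep the above notations and assume that $f\in\cF$. We first build a
solution with the prescribed behaviour. For a function $v$, we define
$\Lambda(v)$ by
$$
\Lambda(v)\,\dd A=\Big(\sqrt{1+|\dd v|_g^2}-\sqrt{1-|\alpha'|_g^2}\Big)\dd A
-\dd v\wedge\alpha'.
$$
Consider the unit vectors $n=(\omega_v,(1-|\omega_v|_g^2)^{1/2})$ and
$n'=(\alpha',(1-|\alpha'|_g^2)^{1/2})$. We have
$\Lambda(v)=\frac12(1+|\dd v|_g^2)^{1/2}|n-n'|^2$. The two expressions of
$\Lambda(v)$ give
\begin{equation}\label{coercive}
\Lambda(v)\ge(1-\theta)|\dd v|_g-1,\qquad
\Lambda(v)\ge\frac12|\omega_v-\alpha'|_g^2.
\end{equation}
Moreover, $\Lambda(v)\le2+2|\dd v|_g$ everywhere, and
$\Lambda(v)\le C_\theta|\omega_v-\alpha'|_g^2$ where $|\dd v|_g\le1$.

Let $U\in W^{1,1}_{loc}(M)$ coincide, near infinity in each $E_i$, with the
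function $U^0$ used to define $\eta_i$. On $E_i$, the function $|\dd U|_g$
belongs to $\cO(m_i-\beta_i)$ near infinity. So, outside a negligible set, we
have $|\dd U|_g\le1$ and $\omega_U-\alpha'=*e^0$, which is in $L^2$. On this
negligible set, $(2+2|\dd U|_g)e^{2\phi}$ is integrable. Hence
$$
D:=\int_M\Lambda(U)\,\dd A<+\infty.
$$

Let $(\Omega_n)$ be an exhaustion of $M$ by smooth connected compact domains.
We choose $v_n\in W^{1,1}(\Omega_n)$ which realizes the infimum of
$\int_{\Omega_n}\Lambda(v)\,\dd A$ up to $1/n$. This infimum is at most $D$. By
\eqref{coercive} and the Poincar\'e inequality, we can add constants and take a
subsequence so that $v_n\to u$ in $L^1_{loc}$, with $u\in BV_{loc}(M)$.

Since $\alpha'$ is closed, a compactly supported variation of $v_n$ does not
change $\int\dd v_n\wedge\alpha'$. So $v_n$ minimizes the area up to $1/n$
among these variations, and the limit $u$ is a local minimizer of the area in
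$BV$.

Such a minimizer is a smooth solution of \eqref{mse} (see
\cite[Chapter 14]{Gi}). Let us recall the argument, which holds in $M\times\R$.
The subgraph of $u$ minimizes the perimeter in a $3$-manifold, so its boundary
$S$ is a smooth minimal surface. Over each compact subset of $M$, $S$ has
finite area, hence bounded height by the monotonicity formula. In particular,
no component of $S$ is vertical. The vertical part of the unit normal is a
non-negative Jacobi field, so it is positive and $S$ is a smooth graph.

Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$. We have
$$
\int\chi\,\dd v_n\wedge\alpha'=-\int v_n\,\dd\chi\wedge\alpha'
\longrightarrow\int\chi\,\dd u\wedge\alpha'.
$$
By the lower semicontinuity of the area, $\int\chi\Lambda(u)\,\dd A\le D$.
Therefore
\begin{equation}\label{final}
\int_M\Lambda(u)\,\dd A\le D.
\end{equation}
By \eqref{coercive}, $\omega_u-\alpha'\in L^2(M)$. The form $\alpha'-\eta_i$
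belongs to $\cO(\beta_i-1)$ and vanishes outside a negligible set, so it is in
$L^2(E_i)$. After adding a constant, $u$ satisfies \eqref{data}.

This solution is unique by Lemma \ref{unique}. Different parameters give
different solutions by the first assertion of Proposition \ref{asymptotic}.
Conversely, let $u$ be an entire solution whose order at each $E_i$ is less
than $\beta_i$, and so at most $m_i$. Proposition \ref{asymptotic} gives
parameters such that \eqref{data} holds, where the $f_i$ are the periods of
$\omega_u$. Their sum vanishes by Stokes' formula, and $f\in\cF$ by Lemma
\ref{flux}. If no $\beta_i$ is an integer, Theorem \ref{structure} shows that
this applies to every entire solution, and Proposition \ref{estimate} gives the
growth.

It remains to prove the continuity. Consider a convergent sequence of
parameters, with limit in the parameter set, and let $u_n$ be the associated
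solutions. The corresponding $U^0$, $e^0$ and $\eta_i$ converge in their
spaces. By the remark after Lemma \ref{truncation}, the domains $\Omega_0$ and
$\Omega$ and the number $\theta<1$ can be chosen independent of $n$. For the
same reason, $D$ and $\|\alpha'-\eta_i\|_{L^2(E_i)}$ stay bounded.

By \eqref{coercive} and \eqref{final}, the graphs of the $u_n$ have bounded
area over each compact set. Since $u_n(o)$ is bounded, the monotonicity formula
shows that $(u_n)$ is locally bounded. By the interior gradient estimate
\cite{Sp} and elliptic regularity, every subsequence has a further subsequence
which converges in $C^\infty_{loc}$ to an entire solution. Again by
\eqref{coercive} and \eqref{final}, the $L^2$ norms in \eqref{data} are bounded
along the sequence. So the limit satisfies \eqref{data} for the limit
parameters. By uniqueness, the whole sequence converges to this solution, and
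Theorem \ref{classification} is proved. \qed

\section{An example with angle $2\pi$}\label{integer}

When some $\beta_i$ is a positive integer, there may be solutions of order
$\beta_i$, and we do not classify them. Their existence depends on more than
the angles. The Euclidean plane has $\beta=1$ and carries the affine functions.
The following plane has the same angle.

\begin{prop}
Let $g$ be a smooth conformal metric on $\C$, equal to $|\dd z|^2/\log^2|z|$
for large $|z|$. Then $g$ is complete, has finite total curvature and satisfies
$\beta=1$. Every entire solution of \eqref{mse} on $(\C,g)$ is constant.
\end{prop}

\begin{proof}
Near infinity, $\phi=-\log\log|z|$. So $g$ is complete, $K<0$ near infinity and
$\int_\C K\dd A=0$. For large $R$, we have
$\int_{|z|>R}K\dd A=-2\pi/\log R$.

Let $u$ be a non-constant entire solution. By Theorem \ref{structure}, its
graph is conformally $\C$ and $u$ is a harmonic polynomial of degree $1$ on it.
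We can then choose the global coordinate $\zeta$ so that
$u=\mathrm{Re}\,\zeta$. Writing $\hat g=e^{2\hat\phi}|\dd\zeta|^2$, we have
$\sigma=e^{-\hat\phi}<2$. So $\hat\phi$ is bounded from below.

Let $y(t)$ be the mean of $\hat\phi$ on $\{|\zeta|=e^t\}$. By Lemmas
\ref{chern} and \ref{coordinates}, we have for large $t$
$$
2\pi y'(t)=-\int_{|\zeta|<e^t}K\dd A=\int_{|\zeta|>e^t}K\dd A
\le\int_{|z|>e^{2t}}K\dd A=-\frac\pi t.
$$
Hence $y(t)\to-\infty$, which is a contradiction.
\end{proof}

Thus both conclusions of Corollary \ref{oneend} can occur in the case of
equality.

\end{document}
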